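\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\PR}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Universality of repulsive exponential random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
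\subjclass[2020]{Primary 05C80; secondary 82B26}
\keywords{Graph limits, phase transitions, symmetry breaking, Landau theory}

\begin{abstract}
We show that every two-parameter Landau free energy, with any finite
symmetry group, is reproduced up to an arbitrarily small smooth error by
an exponential random graph model with a single repulsive subgraph. The
subgraph can be taken connected and of any chromatic number above 2. In
particular every finite group is the symmetry group of a solid, and
solids can have second order transitions and critical points.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the simplest exponential models of dense random
graphs, in which a graph is weighted by its density of edges and its
density of one further graph $H_2$. The model is attractive if copies of
$H_2$ are rewarded and repulsive if they are penalized. Building on the
variational principle of Chatterjee and Diaconis \cite{CD}, Radin and Yin
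\cite{RY} solved the attractive case. The answer hardly depends on $H_2$:
the large graph always resembles an Erd\H{o}s--R\'enyi graph, and there
is one first order curve, ending at a critical point. They closed by
asking for the qualitative behavior of the repulsive models in which
$H_2$ has chromatic number $\chi\ge3$.

Such models have ordered, or ``solid,'' states. Under strong repulsion
the graph becomes nearly $(\chi-1)$-partite \cite{CD}, and Aristoff and
Radin \cite{AR} deduced that a phase transition must occur. When $H_2$ is
a triangle, every complete balanced multipartite graph appears in some
limit of the parameters \cite{YRF}. For triangles there is further
information from neighboring problems. With hard constraints on the two
densities, simulations show many phases \cite{KRRS} and a continuous
breaking of symmetry \cite{RRS}, and infinitely many phases have been
established by Radin and Sadun \cite{RS}. In the sparse lower tail
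problem the optimizers are constant or have two blocks \cite{HL}. All of
these solids are close relatives of multipartite graphs, and one might
hope for a short list of possible behaviors, organized by $\chi$.

We will prove that there is no such list. For every $\chi\ge3$, all that
can happen stably in a two-parameter mean-field theory with a finite
symmetry group does happen in a repulsive model based on one connected
graph of chromatic number $\chi$.

\section{Statement of results}
Let $H_1$ be an edge and $H_2$ a finite simple graph. The model assigns
to a simple graph $G_n$ on $n$ vertices the probability
\begin{equation}
\PR_n^{\beta_1,\beta_2}(G_n)=\exp\bigl(n^2[\beta_1t(H_1,G_n)+
\beta_2t(H_2,G_n)-\psi_n]\bigr),
\end{equation}
where $t$ denotes homomorphism density. A \emph{graphon} is a symmetric
measurable function $W\colon[0,1]^2\to[0,1]$, and two graphons are
\emph{equivalent} if all their homomorphism densities agree. Put
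$e(W)=\iint W$, $s(x)=-\frac12[x\log x+(1-x)\log(1-x)]$,
$S(W)=\iint s(W)$ and
\begin{equation}\label{F}
F(W)=\beta_1e(W)+\beta_2t(H_2,W)+S(W).
\end{equation}
The free energy density $\psi_\infty=\lim\psi_n$ is the maximum of $F$,
and $G_n$ concentrates near the maximizers (Theorem \ref{CD}). We call
the maximizers \emph{equilibrium states}.

A graphon is \emph{$k$-podal} if $[0,1]$ has a partition into $k$ sets of
positive measure, the podes, such that the graphon is constant on each
product of two podes. If different podes have different rows, its
\emph{symmetry group} is the group of permutations of the podes which
preserve their sizes and the values of the graphon.

\begin{definition}
Let $Q=[-1,1]^2$. A \emph{Landau model} consists of a finite group
$\Gamma$ acting orthogonally on $\R^d$, a closed ball $D\subset\R^d$
centered at $0$, and a smooth function $L(y,a)$ on $D\times Q$ which is
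$\Gamma$-invariant in $y$. We require that for no $a\in Q$ is
$\max_yL(y,a)$ attained on $\partial D$.
\end{definition}

\begin{theorem}\label{One}
Fix a Landau model, a graph $H_0$ of chromatic number at least $3$, an
integer $r\ge2$ and $\varepsilon>0$. There is a connected graph
$H_2\supset H_0$, with the same chromatic number and girth as $H_0$,
whose model has the following description. There are an analytic
embedding $\beta$ of $Q$ in the half-plane $\beta_2<0$, a family of
$k$-podal graphons $W(y,a)$ whose sizes and values are analytic on
$D\times Q$, and an analytic $\Gamma$-invariant function $\tilde L$ with
$\|\tilde L-L\|_{C^r(D\times Q)}<\varepsilon$, such that:
\begin{enumerate}
\item[(i)] For a polynomial $h$ and a constant $b>0$,
\[
\psi_\infty(\beta(a))=h(a)+b\max_{y\in D}\tilde L(y,a),\qquad a\in Q.
\]
\item[(ii)] Up to equivalence, the equilibrium states at $\beta(a)$ are
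exactly the graphons $W(y,a)$ for which $y$ maximizes $\tilde L(\cdot,a)$.
\item[(iii)] $W(y,a)$ and $W(y',a)$ are equivalent if and only if
$y'\in\Gamma y$. The symmetry group of $W(y,a)$ is isomorphic to the
stabilizer of $y$ in $\Gamma$.
\end{enumerate}
\end{theorem}

The large scale shape of these states can also be prescribed. For a
kernel $U$ on $[0,1]^2$, let $U\oplus U$ be the kernel which is a
rescaled copy of $2U$ on each of $[0,\frac12]^2$ and $[\frac12,1]^2$,
and is zero elsewhere.

\begin{theorem}\label{Two}
Let $U\ge0$ be any bounded positive semidefinite kernel whose rows have
integral $1$. In Theorem \ref{One} one can also require that each
$W=W(y,a)$ satisfy
\[
\Bigl\|\frac{1-W}{1-e(W)}-U\oplus U\Bigr\|_2<\varepsilon .
\]
\end{theorem}

\begin{corollary}\label{Corr}
For every $\chi\ge3$, each of the following occurs in the half-plane
$\beta_2<0$ for some connected $H_2$ of chromatic number $\chi$.
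\begin{enumerate}
\item[(a)] Given any finite groups $\Gamma_1,\dots,\Gamma_n$, there are
open regions $\Omega_1,\dots,\Omega_n$ such that on $\Omega_i$ the
function $\psi_\infty$ is analytic and the equilibrium state is unique,
with symmetry group $\Gamma_i$. Consecutive regions meet along a curve of
first order transitions.
\item[(b)] There is a curve of second order transitions, across which the
unique equilibrium state varies continuously and loses a symmetry.
\item[(c)] There is a curve of first order transitions between
nonconstant states which ends at a critical point.
\end{enumerate}
\end{corollary}

\begin{remark}
The graphs $H_2$ we construct are very large, and the window $\beta(Q)$
lies at large $\beta_1$ and covers a narrow range of high edge densities.
The theorems say what is possible in the family of repulsive models. They
do not give the phase diagram of any particular small graph.
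\end{remark}

We use the language of phases as in \cite{RY}. Thus $\psi_\infty$ is
analytic within a phase, and the order of a transition is the lowest
order at which a derivative of $\psi_\infty$ is discontinuous. In
Landau's theory one postulates an order parameter $y$, on which the
symmetries of the material act, and a smooth invariant function
$L(y,a)$ whose optimizers are the states seen at the external parameters
$a$. Theorem \ref{One} says that any such postulate, slightly perturbed,
is the exact solution of a random graph model. Theorem \ref{Two} adds
that the solids need not look multipartite: within each half of the
vertex set the missing edges may follow, for instance, the geometry of a
circle or a sphere.

\section{Proofs}
Our starting point is the following variational principle.

\begin{theorem}[Theorems 3.1 and 3.2 in \cite{CD}]\label{CD}
For all $\beta_1,\beta_2$ we have $\psi_\infty=\max_WF(W)$, and the cut
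distance from $G_n$ to the set of maximizers tends to $0$ in probability.
\end{theorem}

We also use these standard facts \cite{L}. Graphons form a compact space
in the cut distance, on which $S$ is upper semicontinuous. For uniformly
bounded kernels, homomorphism densities and eigenvalues are continuous in
the cut distance, and convergence in cut norm implies convergence in
operator norm. Two multipodal graphons, each with distinct rows, are
equivalent only if they differ by a bijection of podes.

Kernels are symmetric and are identified with operators on $L^2[0,1]$.
Powers and functions of a kernel are taken in the operator sense unless
arguments are displayed, and $1$ is the constant kernel or function. A
kernel $X$ is \emph{centered} if $X1=0$. A graphon of density $e>0$ can
be written uniquely as
\begin{equation}\label{dec}
W=eK,\qquad K(x_1,x_2)=1+g(x_1)+g(x_2)+X(x_1,x_2),
\end{equation}
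with $\int g=0$ and $X$ centered; if $e\ge\frac12$ then $|X|\le3$. It is
\emph{regular} if $g=0$. In that case $1-W\ge0$ has row integrals $1-e$,
so $\|X\|_{\rm op}\le(1-e)/e$.

The difficulty is that we have only one graph, with a coefficient of
fixed sign, so we cannot subtract densities from one another. We will
obtain minus signs from the negative eigenvalues of $X$. With them we
build a graph $H$ such that $\log t(H,1+X)$ is essentially $N\Psi+N^2P$,
where the penalty $P$ forces a partition into $k$ podes and $\Psi$ is an
arbitrary energy on $k$-podal kernels. A long path attached to $H$ then
fixes the edge density and forces near regularity.

The first lemma is a smooth variant of an approximation theorem of
Nussbaum and Walsh \cite{NW}.

\begin{lemma}\label{poly}
Let $0<r_0<r_1<1$, let $j_0\ge1$, and let $f\in C^\infty[-r_1,r_0]$
vanish on a neighborhood of $[-r_0,r_0]$. Then $f$ is a limit in
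$C^\infty[-r_1,r_0]$ of polynomials $\sum_{j\ge j_0}n_jx^j$ with
nonnegative integer coefficients.
\end{lemma}

\begin{proof}
Since $\sum_{j\ge j_0}\|x^j\|_{C^l}\to0$ as $j_0\to\infty$ for every $l$,
it suffices to find nonnegative real coefficients for every $j_0$. If
this is impossible, the Hahn--Banach theorem gives a distribution
$\Lambda$ supported in $[-r_1,r_0]$ with $\Lambda(f)<0$ and
$m_j=\Lambda(x^j)\ge0$ for $j\ge j_0$. Its Cauchy transform is analytic
off $[-r_1,r_0]$ and equals $\sum m_jz^{-j-1}$ for large $z$. Let
$r_*=\limsup m_j^{1/j}$. If $r_*>r_0$, Pringsheim's theorem says that
this series is singular at $z=r_*$, a contradiction. So the Cauchy
transform continues analytically to $|z|>r_0$. As $\Lambda$ is a multiple
of its jump across the real axis, $\Lambda$ is supported in
$[-r_0,r_0]$. Thus $\Lambda(f)=0$, again a contradiction.
\end{proof}

We now fix some constants; for Theorem \ref{One} alone take $U=1$. Let
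$n\ge d+4$ be large and $k=2n|\Gamma|$. Divide $[0,1]$ into $k$ equal
intervals, the \emph{standard podes}, indexed by
$\Gamma\times\{1,\dots,2n\}$. The group $\Gamma$ acts on them by left
multiplication, and we arrange that the orbits $O_1,\dots,O_{2n}$ are
consecutive intervals. Let $\phi$ be $1$ on $[0,\frac12]$ and $-1$
elsewhere, and let $E_*$ be the operator that averages over the standard
podes. Let $\cV$ be the space of symmetric $k\times k$ matrices with zero
row sums, regarded as step kernels, and let $\cV_0$ consist of those
having $\phi$ as an eigenvector.

Let $U_n$ be the average of $U\oplus U$ over the sets $O_i\times O_j$,
and put
\[
U'=(1-8\delta)U_n+4\delta(1+\phi\otimes\phi)+4\delta E_*.
\]
Choose $n$ and then $0<\delta<\min(\varepsilon,1)/10$ so that
$\|U'-U\oplus U\|_2<\varepsilon/2$. The kernel $U'$ fixes $1$ and $\phi$,
and its other $k-2$ eigenvalues on step functions lie in
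$[4\delta,1-4\delta]$. Next take $q>0$ small in terms of $k$, $\delta$
and $H_0$, and put
\[
p=1-q,\qquad \rho=q/p,\qquad Y=-X/\rho .
\]
In particular $9\rho<\delta$. For a regular graphon of density $p$ we
have $1-W=q(1+Y)$.

Let $\cX$ be the convex set of centered kernels $X$ with
$\|X\|_\infty<10/(\delta\rho)$ and spectrum in $(-2\rho,8\rho^2)$. By a
\emph{functional with $l$ roots} we mean a smooth map
$Z\colon\cX\to L^\infty([0,1]^l)$ which commutes with measure preserving
relabelings of $[0,1]$ and for which the following seminorms are finite.
The first is
\[
\|Z\|_*=\sup\|Z(X)\|_\infty+\sup\|Z'(X)[\Delta]\|_2
+\tfrac12\sup\|Z''(X)[\Delta,\Delta]\|_1,
\]
with suprema over $X\in\cX$ and bounded centered $\Delta$ with
$\|\Delta\|_2\le1$. If $X$ is $k$-podal then $Z(X)$ is a step function,
whose values are functions of the sizes and values of $X$; the other
seminorms are the $C^j$ norms of these functions on compact sets.
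Convergence of functionals means convergence in every seminorm. The
seminorms are submultiplicative up to constants and are respected by
integration over a root. So $\exp$, and $\log$ on functionals bounded
below by a positive constant, are continuous and obey their Taylor
expansions.

Suppose $\bar X\in\cX$ is a step kernel, $E$ averages over its podes, and
$\vartheta$ is a step function for the same podes. The linear form
$\Delta\mapsto\int\vartheta\,Z'(\bar X)[\Delta]$ is represented by an
$L^2$ kernel. This kernel is invariant under all relabelings within
podes, so it is a step kernel. Hence \emph{first derivatives at a step
kernel depend only on $E\Delta E$}, and if $\bar X+\Delta\in\cX$ then
\begin{equation}\label{taylor}
\Bigl|\int\vartheta\,\bigl(Z(\bar X+\Delta)-Z(\bar X)\bigr)\Bigr|
\le\|\vartheta\|_\infty\|Z\|_*\bigl(\|E\Delta E\|_2+\|\Delta\|_2^2\bigr).
\end{equation}

In the kernel $1+X$, a path of length $j$ with ends at $x_1,x_2$ has
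density $1+X^j(x_1,x_2)$. Fix $j_0$ larger than the girth of $H_0$, and
so large that $|X^j|\le\frac12$ for $j\ge j_0$ whenever
$\|X\|_{\rm op}\le2\rho$ and $\|X\|_\infty<10/(\delta\rho)$. A
\emph{subdivision} is a graph obtained from a multigraph, with loops
allowed, by replacing each edge by a path of length at least $j_0$. It is
$3$-colorable. Let $\cC_l$ be the closure of the set of logarithms of
densities in $1+X$ of subdivisions, with $l$ of the original vertices as
roots. Gluing along roots shows that $\cC_l$ is closed under addition.
Forgetting roots shows that $\log\int\exp Z\in\cC_l$ when
$Z\in\cC_{l+l'}$ and the integral is over $l'$ roots. Put
\[
\cC_l^+=\{Z:cZ\in\cC_l\text{ for all }c\ge0\},\qquad
\cL_l=\cC_l^+\cap(-\cC_l^+).
\]
These are a convex cone and a linear space. Elements of $\cC_0$ are
continuous in the cut distance, being uniform limits of such functions.
Call a smooth function on $\R$ \emph{admissible} if it vanishes on
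$(-\infty,\delta]$. We write $\kappa_i$ for cumulants, and $\Var$ for
variance, with respect to Lebesgue measure.

\begin{lemma}\label{cone}
Let $f,f_1,f_2,f_3$ be admissible, and allow repeated indices.
\begin{enumerate}
\item[(a)] $f(Y)(x_{i_1},x_{i_2})\in\cL_l$ and $\tr f(Y)\in\cL_0$.
\item[(b)] $\int f_1(Y)(x_{i_1},z)f_2(Y)(x_{i_2},z)f_3(Y)(x_{i_3},z)\,dz
\in\cL_l$.
\item[(c)] If $Z\in\cL_l$ then $\Var Z\in\cC_0^+$.
\item[(d)] For $Z=f(Y)(x_1,x_2)$ we have $\kappa_3(Z)\in\cL_0$ and
$\kappa_4(Z)\in\cC_0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M(x)=x^2h(x)$ with $h$ smooth, then
$M(X)(x_1,x_2)=\langle X_{x_1},h(X)X_{x_2}\rangle$, where $X_x$ is a row
of $X$. The formula $h(X)=\int\hat h(\xi)\exp(i\xi X)\,d\xi$ bounds each
derivative of $X\mapsto h(X)$, in operator norm, by a $C^j$ norm of $h$.
The first and second derivatives of $M(X)(x_1,x_2)$ along $\Delta$ are
thus at most a constant times the first and second powers of
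$\|\Delta_{x_1}\|_2+\|\Delta_{x_2}\|_2+\|\Delta\|_2$. So each seminorm of
$M(X)(x_{i_1},x_{i_2})$ is bounded by a $C^j$ norm of $M$ on
$[-2\rho,8\rho^2]$. In particular each seminorm of $X^j$ is at most
$(2\rho)^j$ times a polynomial in $j$. If $M=\sum_{j\ge j_0}n_jx^j$ has
nonnegative integer coefficients, it follows that
\begin{equation}\label{theta}
\sum_jn_j\log\bigl(1+X^j(x_{i_1},x_{i_2})\bigr)
=M(X)(x_{i_1},x_{i_2})+O\bigl(M(5\rho^2)\bigr).
\end{equation}
The left side is the logarithm of the density of a bundle of paths. By
Lemma \ref{poly} we can let $M$ tend to $f(-x/\rho)$ on
$[-2\rho,8\rho^2]$, and then $M(5\rho^2)\to0$. Real multiples of $f$ are
admissible, so the first part of (a) follows.

Now let $Z\in\cL_{l+l'}$, take cumulants in the last $l'$ roots, and
suppose $\kappa_j(Z)\in\cL_l$ for $j<i$. For $c\ge0$ and $\xi\to0^+$,
\[
\lfloor c\,i!\,\xi^{-i}\rfloor\Bigl(\log\int\exp(\xi Z)
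-\sum_{1\le j<i}\frac{\xi^j}{j!}\kappa_j(Z)\Bigr)\longrightarrow
c\,\kappa_i(Z).
\]
So $\kappa_i(Z)\in\cC_l^+$. If $i$ is odd, replacing $Z$ by $-Z$ gives
$\kappa_i(Z)\in\cL_l$. The cases $i=1,2$ give the rest of (a) and (c). In
(d) we have $\kappa_1=0$ and $\kappa_2=\tr f^2(Y)\in\cL_0$, so the cases
$i=3,4$ apply. Finally let $Z=\sum_jc_jf_j(Y)(x_{i_j},z)$. Its mean in
$z$ is zero, and its variance in $z$ is
$\sum c_jc_{j'}(f_jf_{j'})(Y)(x_{i_j},x_{i_{j'}})\in\cL_l$. So
$\int Z^3dz\in\cL_l$, and polarization gives (b).
\end{proof}

We next construct the penalty. For $0<\eta<q/2$, let $\cR$ be the set of
regular graphons with $|e-p|\le\eta$, and let $\cR_0\subset\cR$ consist
of those for which $X$ has no eigenvalue above $7\rho^2$. Both sets are
compact, and $X\in\cX$ on $\cR_0$. Put
\[
J_0=(-\infty,\delta],\qquad J_1=[1-\eta,\infty),\qquad
J_2=[3\delta,1-3\delta].
\]
For $i=1,2$ choose smooth functions $\pi_i$ with disjoint supports and
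values in $[0,1]$, independent of $\eta$, such that $\pi_i$ equals $1$
near $J_i$ and $0$ near the other two intervals. Write $\Pi_i=\pi_i(Y)$,
$\Pi=\Pi_1+\Pi_2$ and
\[
R(x_1,x_2)=\bigl(1+\Pi(x_1,x_2)\bigr)\bigl(k-1-\Pi(x_1,x_2)\bigr).
\]
Let $\cZ$ be the set of graphons in $\cR_0$ for which $Y$ has spectrum in
$J_0\cup J_1\cup J_2$ and, after relabeling, $\Pi_1=\phi\otimes\phi$ and
$1+\Pi=E_*$. For such a graphon $B=Y\Pi$ lies in $\cV_0$, and averaging
over the standard podes gives $e(1-\rho B)$.

Call $B\in\cV_0$ \emph{good} if its entries exceed $-1$, its eigenvalue
on $\phi$ lies in $(1-\eta,1)$, and it has $k-2$ eigenvalues in the
interior of $J_2$. Then $p(1-\rho B)$ takes values in $(0,1)$ and belongs
to $\cZ$. Good matrices form an open subset of $\cV_0$, which contains
the $\Gamma$-invariant matrix
\[
A^0=U'-1-\tfrac\eta2\,\phi\otimes\phi .
\]

\begin{proposition}\label{pen}
If $\eta$ is small enough, there is $P\in\cC_0^+$ whose minimum $P_*$ on
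$\cR_0$ is attained exactly on $\cZ$. Moreover, on a cut neighborhood in
$\cX$ of $-\rho B$, for any good $B$,
\begin{equation}\label{sos}
P=P_*+\sum_{j=1}^4\alpha_j\|Z_j\|_2^2,\qquad\alpha_j>0,
\end{equation}
where the $Z_j$ are functionals built from $\Pi_1$ and $\Pi_2$ which
vanish on $\cZ$, with $Z_1=R$ and $Z_2=\Pi_1(x_1,x_1)-\tr\Pi_1$.
\end{proposition}

\begin{proof}
Let $\omega\ge0$ be smooth with zero set $J_0\cup J_1\cup J_2$. By Lemma
\ref{cone} the following lie in $\cC_0^+$:
\begin{align*}
P_1&=\tr\omega(Y),\\
P_2&=\Var\Pi_1(x_1,x_1)+\Var\int\Pi_1(x_1,z)\Pi_1(x_2,z)\Pi_1(x_3,z)\,dz,\\
P_3&=-\tr\Pi_1,\\
P_4&=\Var\Bigl[\int\Pi_1(x_1,z)\Pi_2(x_2,z)^2\,dz-(k-2)\Pi_1(x_1,x_2)\Bigr],\\
P_5&=\tr\Pi_2,\\
P_6&=\kappa_4(\Pi)-2(k-2)\kappa_3(\Pi).
\end{align*}
We claim that minimizing them successively on $\cR_0$ leaves exactly
$\cZ$. Each lower bound found below is attained throughout $\cZ$.

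If $P_1=P_2=0$ then $\Pi_1$ and $\Pi_2$ are projections, and the second
term of $P_2$ equals $\iint\Pi_1(x_1,x_2)^3$. We show that $\Pi_1$ then
has rank at most one, provided $\eta$ is small. Otherwise let $\eta\to0$
and pass to a limit. We obtain a regular graphon of density $p$ for which
$\Pi_1$ is the projection on the fixed space of $Y$, has rank at least
two, and satisfies $\iint\Pi_1(x_1,x_2)^3=0$. Now $1+Y=(1-W)/q$ is a
symmetric Markov kernel. A function $f$ is fixed by it exactly when
$f(x_1)=f(x_2)$ almost everywhere on $\{W<1\}$. So the fixed functions
are the step functions of a partition, with sizes $c_1,\dots,c_j$ and
$j\ge3$. This gives the contradiction
\[
\iint\Pi_1(x_1,x_2)^3=\sum_ic_i^{-1}-3j+2\ge(j-1)(j-2)>0.
\]

Minimizing $P_3$ now gives rank exactly one. Since $\Pi_1(x,x)$ is
constant, $\Pi_1=\phi\otimes\phi$ after relabeling. The bracket in $P_4$
has mean zero, so $P_4=0$ says that
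$\int\phi(z)\Pi_2(x,z)^2dz=(k-2)\phi(x)$. This holds on $\cZ$, where
$\Pi_2=E_*-1-\phi\otimes\phi$ vanishes between the two halves. It implies
$\Pi_2(x,x)=\int\Pi_2(x,z)^2dz\ge k-2$, so minimizing $P_5$ makes $\Pi$ a
projection of rank $k-1$. For such projections, expanding the square
shows that $P_6-\|R\|_2^2$ is constant. Finally, if $R=0$ then each row
of the projection $1+\Pi$ is $k$ times the indicator of a set of measure
$1/k$. Two rows have inner product $0$ or $k$, so these sets form a
partition, and $\phi$ is constant on its classes. This proves the claim.

Given any neighborhood of $\cZ$, some positive combination $P$ of
$P_1,\dots,P_6$ has all its minimizers in that neighborhood. This follows
from compactness by induction: combine $P_2,\dots,P_6$ on the minimum set
of $P_1$, then add a large multiple of $P_1$. On a small enough
neighborhood, $\Pi_1$ and $\Pi_2$ are projections of ranks $1$ and $k-2$.
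There $P$ is a constant plus a positive combination of $P_1$, $P_2$,
$P_4$ and $\|R\|_2^2$, so its minimum set is $\cZ$. Near a good matrix
$P_1$ vanishes, which gives \eqref{sos}.
\end{proof}

We fix $\eta$ and $P$ from now on. Once the partition has been forced,
any energy can be imposed. The proof is a gadget construction of the kind
used for universal spin models \cite{DC}.

\begin{lemma}\label{potts}
Let $V$ be a smooth function on $\cV$, invariant under the group $S_k$ of
all permutations of the podes. There is $\Psi\in\cC_0$, built from the
kernels $\Pi$ and $Y\Pi$, such that
\[
\Psi=\tilde V(Y\Pi)+{\rm const}\qquad\text{whenever }1+\Pi=E_*,
\]
where $\tilde V$ is invariant and as close to $V$ as we wish, in $C^r$ on
any given compact set.
\end{lemma}

\begin{proof}
If $Z$ is any real combination of terms $\Pi(x_i,x_j)$ and
$(Y\Pi)(x_i,x_j)$, then $\log\int\exp Z\in\cC_0$. When $1+\Pi=E_*$ and
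$Y\Pi=B$, this is, up to a constant, the log partition function of spins
$\sigma\in\{1,\dots,k\}$ with arbitrary couplings $\one[\sigma=\sigma']$
and $B_{\sigma\sigma'}$. By sending coefficients to infinity we may
condition the spins to minimize any available function not involving $B$.

Condition $k$ reference spins to be distinct, and use them to name the
podes. Then every function of one spin is available. A \emph{bit of type}
$i<k$ is a spin conditioned to lie in $\{i,k\}$, with value $\xi=1$ if it
equals $i$ and $\xi=0$ otherwise. The equality coupling of two bits is a
nonzero multiple of $\xi\xi'$ plus one-spin terms. So every quadratic
polynomial in bits is available, and we may give each bit a copy of every
type. The equality coupling of a bit of type $i$ with a spin $\sigma$ is
$\one[\sigma=k]+\xi(\one[\sigma=i]-\one[\sigma=k])$. Hence every function
of $(\xi,\sigma)$ is available.

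Let $\mu$ be an invariant probability measure on $\cV$ with finite
support. Take a bit for each atom $\Sigma$, and condition exactly one of
these bits to be $1$, with weights $\mu(\Sigma)$. For each $\Sigma,i,j$
take two spins, conditioned to be $(i,j)$ if the bit of $\Sigma$ is $1$
and $(1,1)$ otherwise, and couple them by $\Sigma_{ij}B_{\sigma\sigma'}$.
Unselected atoms contribute nothing because $\sum\Sigma_{ij}=0$, and the
$k!$ namings contribute equally. So we obtain
$\log\int\exp\langle\Sigma,B\rangle\,d\mu(\Sigma)$, where
$\langle\Sigma,B\rangle=\sum\Sigma_{ij}B_{ij}$.

By a further limit we may take $d\mu$ proportional to
$(1+f/l)\,d\mathcal G$, where $\mathcal G$ is the standard Gaussian
measure on $\cV$, $f$ is an invariant real trigonometric polynomial (with
arbitrary frequencies), and $l$ is a large integer. This gives
\[
\tfrac12\langle B,B\rangle+\log\bigl(1+(f*\mathcal G)(B)/l\bigr).
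\]
Subtract $\frac12\langle B,B\rangle=\frac12k^2\tr(Y\Pi)^2\in\cL_0$,
multiply by $l$, and let $l\to\infty$ to get $f*\mathcal G$. Every
invariant trigonometric polynomial has this form, and these approximate
$V$ on compact sets.
\end{proof}

The next lemma will show that equilibrium states are exactly, and not
just approximately, $k$-podal.

\begin{lemma}\label{avg}
Let $\Psi$ be as in Lemma \ref{potts}. Suppose $X_N\in\cX$, $|X_N|\le3$,
and $X_N\to-\rho B$ in cut norm, with $B$ good. There are partitions of
$[0,1]$ into $k$ sets, converging to the standard one, such that the
corresponding averages $\bar X_N$ satisfy, for large $N$,
\[
(\Psi+NP)(X_N)\ge(\Psi+NP)(\bar X_N).
\]
\end{lemma}

\begin{proof}
We drop the index $N$. For large $N$, $1+\Pi$ is a uniformly bounded
projection kernel of rank $k$, and it tends to $E_*$ in $L^2$. Let
$\varphi_x$ be its rows. Assign $x$ to the $i$th set if, among the $k$
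rows of $E_*$, the $i$th is nearest to $\varphi_x$ in $L^2$. These
partitions converge to the standard one. Let $E$ be the averaging
operator, and put
\[
E_0=E-1,\qquad\bar X=EXE=E_0XE_0,\qquad\sigma=\|\Pi-E_0\|_2 .
\]
The sizes and values of $\bar X$ converge to those of $-\rho B$. So
$\Pi(\bar X)=E_0$, and the step functions $Z_j(\bar X)$ of \eqref{sos}
tend to $0$ uniformly.

Neither $\Psi$ nor the $Z_j$ change if $X$ is replaced by $X\Pi$, which
lies in $\cX$ because $|X\Pi|\le9/(\delta\rho)$. For
$\Delta=X\Pi-\bar X=\Pi X\Pi-E_0XE_0$ we have $\|\Delta\|_2\le2\sigma$.
Also
\[
E\Delta E=-E_0(\Id-\Pi)X(\Id-\Pi)E_0,
\]
so $\|E\Delta E\|_2\le\sigma^2$. By \eqref{taylor},
$|\Psi(X)-\Psi(\bar X)|=O(\sigma^2)$ and
$\langle Z_j(\bar X),Z_j(X)-Z_j(\bar X)\rangle=o(1)\sigma^2$. Therefore
\[
P(X)-P(\bar X)\ge\alpha_1\|R(X)-R(\bar X)\|_2^2-o(1)\sigma^2 .
\]
It remains to prove $\sigma\le C\|R(X)-R(\bar X)\|_2$.

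Call $x$ \emph{bad} if $\varphi_x$ is at distance at least $1/20$ from
every row of $E_*$. Each $\varphi_x$ is within $o(1)$, uniformly in $x$,
of $E_*\varphi_x$, a bounded step function with integral $1$. The only
such functions with values in $\{0,k\}$ are the rows of $E_*$. So by
compactness $\|\varphi_x(k-\varphi_x)\|_2$ is bounded below for bad $x$.
As $R(\bar X)\to0$ uniformly, the bad set has measure at most
$C\|R(X)-R(\bar X)\|_2^2$. If neither $x_1$ nor $x_2$ is bad, then
$\langle\varphi_{x_1},\varphi_{x_2}\rangle=1+\Pi(x_1,x_2)$ and
$E(x_1,x_2)$ are both within $k/8$ of the same point of $\{0,k\}$. At
such pairs $|R(X)-R(\bar X)|\ge\frac k2|\Pi-E_0|$. The two estimates give
the bound on $\sigma$.
\end{proof}

Let $\cU$ be the set of $X\in\cX$ whose eigenvalues are all below
$5\rho^2$ and for which $t(H_0,1+X)>\frac12$. The last condition holds
throughout $\cR$, since $q$ is small. So $\cU$ contains a cut
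neighborhood in $\cX$ of $-\rho B$ for every good $B$.

\begin{proposition}\label{graph}
Let $\Psi\in\cC_0$. For every integer $N\ge1$ there is a connected graph
$H\supset H_0$, with the chromatic number and girth of $H_0$, such that
$\Phi(X)=N^{-1}\log t(H,1+X)$ satisfies:
\begin{enumerate}
\item[(a)] $\Phi=\Psi+NP+O(1/N)$ on $\cU$, in every seminorm;
\item[(b)] $\Phi\ge\Psi+NP-O(1/N)$ on $\cR_0$;
\item[(c)] $\Phi\ge N^2$ on $\cR\setminus\cR_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first take a disjoint union of three graphs. The first is $H_0$, whose
log density is $O(1)$ on $\cU$ and on $\cR$. The second is a subdivision
whose log density is $N\Psi+N^2P+O(1)$ on $\cX$. It exists because
$N\Psi+N^2P\in\cC_0$, and by the choice of $j_0$ its log density is
bounded below on $\cR$.

For the third, apply Lemma \ref{poly} on $[-2\rho,5\rho^2]$ to a small
function which is nonzero at $-6\rho^2$. We get polynomials
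$M=\sum_{j\ge j_1}n_jx^j$, with $j_1$ as large as we like, which are
small on this interval together with any given number of derivatives.
They satisfy
\[
M(7\rho^2)\ge(7/6)^{j_1}M(6\rho^2)\ge(7/6)^{j_1}|M(-6\rho^2)|
\longrightarrow\infty\qquad(j_1\to\infty).
\]
Take $n_j$ cycles of length $j$ for each $j$. As in \eqref{theta}, their
log density on $\cX$ and on $\cR$ is
\[
\sum_jn_j\log(1+\tr X^j)=\tr M(X)+O\bigl(M(5\rho^2)\bigr).
\]
This is $O(1)$ on $\cU$. We may assume $M(x)\ge-x^2$ on $[-2\rho,0]$, and
$M$ is increasing on $[0,\infty)$. So the log density is at least $-O(1)$
on $\cR$, and is as large as we like on $\cR\setminus\cR_0$.

Finally, join the components in a chain by paths of length $j$. This
changes neither the chromatic number nor the girth. Since $1+X^j\to1$,
the effect on the log density tends to $0$ as $j\to\infty$, uniformly on
$\cR$ and in every seminorm on $\cU$.
\end{proof}

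We now place the Landau model inside $\cV_0$. Write
$S(B,e)=S(e(1-\rho B))$ whenever $e(1-\rho B)$ is a graphon.

\begin{lemma}\label{base}
Arbitrarily near $A^0$ there is a good matrix $A$ whose stabilizer in
$S_k$ is $\Gamma$, and at which $S(\cdot,p)$ and $\partial_eS(\cdot,p)$
have linearly independent differentials on $\cV_0$. The common kernel of
these differentials contains a copy of the representation $\R^d$.
\end{lemma}

\begin{proof}
We show that a generic point of the fixed space $\cV_0^\Gamma$ will do.
The Laplacian of any graph on the podes of one half lies in $\cV_0$.
Suppose a permutation fixes all of $\cV_0^\Gamma$. For $i\ne j$ in the
same half and $\gamma'\in\Gamma$, it then preserves the matching that
joins $(\gamma,i)$ to $(\gamma\gamma',j)$ for all $\gamma$. So it
preserves each orbit, and acts on each half as left multiplication by an
element of $\Gamma$. It also fixes the symmetrization of
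\[
\sum_\gamma\bigl(\one_{(\gamma,1)}-\one_{(\gamma,2)}\bigr)\otimes
\bigl(\one_{(\gamma,n+1)}-\one_{(\gamma,n+2)}\bigr),
\]
so the two elements agree. Thus each permutation outside $\Gamma$ fixes
only a proper subspace of $\cV_0^\Gamma$.

Let $W=p-qB$. Since $xs''(x)=-1/(2(1-x))$, the two differentials at $B$
are independent exactly when the forms $C\mapsto\iint s'(W)C$ and
$C\mapsto\iint C/(1-W)$ are. By analyticity it suffices to check this at
one point of the convex set $\{B\in\cV_0^\Gamma:0<W<1\}$. Let $C_1$ be
the sum of $(\one_{O_1}-\one_{O_2})\otimes(\one_{O_3}-\one_{O_4})$ and
its transpose, let $C_2$ be its translate to the second half, and take
$B=b_1C_1+b_2C_2$ with $0<b_i<1$. The ratio of the two forms on $C_i$ is
\[
\frac{s'(p-qb_i)-s'(p+qb_i)}{(q+qb_i)^{-1}-(q-qb_i)^{-1}} .
\]
It is nonzero and tends to $0$ as $b_i\to1$, so the two ratios differ for
suitable $b_1,b_2$.

Lastly, the Laplacians of the single edges $\{(\gamma,i),(\gamma,i+1)\}$,
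$i<n$, span $n-1\ge d+2$ copies of the regular representation. The kernel
is obtained from $\cV_0$ by removing two trivial summands, so it contains
$\R^d$.
\end{proof}

Extend $L$ to a smooth invariant function of compact support on
$\R^d\times\R^2$. Choose $C_L$ so that $L+C_L|a|^2$ is uniformly convex
in $a$, and let $L^*(y,u)$ be its Legendre transform in $a$. With a
further variable $w$, put
\[
\ell(y,u,w;a)=a\cdot u-L^*(y,u)-|w|^2 .
\]
This is smooth, has negative definite Hessian in $(u,w)$, and satisfies
\begin{equation}\label{leg}
\max_{u,w}\ell=L(y,a)+C_L|a|^2 .
\end{equation}
Let $\cN=D\times\{|u|\le C\}\times\{|w|\le1\}$, with $C$ so large that the
optimal $u$ is interior for all $(y,a)\in D\times Q$. No maximizer of
$\ell(\cdot;a)$ on $\cN$ lies on the boundary. So there is a slightly
larger closed box $\cN'$ on which the maximizers are the same, for all
$a\in Q$.

By Lemma \ref{base} there are analytic $\Gamma$-equivariant coordinates
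$(y,u,w)$ on $\cV_0$, centered at $A$, with $y\in\R^d$ and
\[
S(B,p)=S(A,p)+b_0u_1,\qquad
\partial_eS(B,p)=\partial_eS(A,p)+b_0u_2 .
\]
Dilating the coordinates, which makes $b_0>0$ small, we identify $\cN'$
with a neighborhood of $A$ in $\cV_0$. We take it so small that it
consists of good matrices, and lies in a small ball of $\cV$ disjoint
from its images under $S_k\setminus\Gamma$. For small $\nu>0$ put
\begin{equation}\label{par}
\theta=1-\nu a_1,\qquad \bar e=p+\nu a_2,\qquad
V_0=S(B,p)+\nu b_0\bigl(L^*(y,u)+|w|^2\bigr).
\end{equation}
Then, in $C^r(\cN'\times Q)$,
\begin{equation}\label{landau}
S(B,\bar e)-\theta V_0=\nu\bigl[a_1S(A,p)+a_2\partial_eS(A,p)\bigr]
+\nu b_0\bigl[\ell+O(\nu)\bigr].
\end{equation}
Using an invariant cutoff, choose a smooth $S_k$-invariant $V$ on $\cV$
with $V=V_0$ on $\cN$, $V\ge V_0$ on $\cN'$, and $V=2$ on
$\cV_0\setminus S_k\cN'$. Fix $\nu$ small. Then fix $\Psi$ and $\tilde V$
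from Lemma \ref{potts}, with $\tilde V-V$ of size $O(\nu^2)$ in $C^r$ on
the matrices with entries bounded by $3/\rho$, and put
\[
F_0(B,a)=S(B,\bar e)-\theta\tilde V(B).
\]
Since $0\le S<1$, we have arranged two things:
\begin{enumerate}
\item[(A)] For every $a\in Q$, every maximizer of $F_0(\cdot,a)$ in
$\cV_0$ lies, up to a permutation, in the interior of $\cN$.
\item[(B)] On $\cN\times Q$, $F_0$ has the expansion \eqref{landau}.
\end{enumerate}

\begin{proof}[Proof of Theorems \ref{One} and \ref{Two}]
Take $H$ from Proposition \ref{graph}, and let $|H|$ be its number of
edges. Let $H_2$ be $H$ with a path of length $m$ attached at one vertex.
We will take $N$ large and then $m$ large in terms of $N$. The notation
$O_N$ allows constants depending on $N$ but not on $m$ or $a$. With
$\tau=\theta/N$, define
\begin{equation}
\beta_1=\tau m/\bar e,\qquad \beta_2=-\tau\,\bar e^{\,-m-|H|}.
\end{equation}
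The ratio $\beta_1/\beta_2$ determines $a_2$, and then $\beta_1$
determines $a_1$, so $\beta$ is an analytic embedding of $Q$.

\emph{Step 1: the effect of the path.} Suppose $e\ge1-3q$ in \eqref{dec},
so that $\|K-1\|_2\le2\sqrt q\le\frac14$. Then $K$ has a simple top
eigenvalue $\lambda$, with a unit eigenfunction $v\ge0$ satisfying
$\|v-1\|_2=O(\sqrt q)$. Its other eigenvalues lie in
$[-\frac14,\frac14]$, and $\lambda^2\ge\|K1\|_2^2=1+\|g\|_2^2$. Let $f_K$
be the density of $H$ in $K$, rooted at the vertex of attachment. Then
\[
t(H_2,W)=e^{|H|}(e\lambda)^mT_m(K),\qquad
T_m(K)=\lambda^{-1}\bigl\langle Kf_K,(K/\lambda)^{m-1}1\bigr\rangle .
\]

We need two properties of $T_m$. First, on uniformly bounded kernels with
$\|K-1\|_2\le\frac14$, the derivatives of $T_m$ of order at most three
are $O_N(1)$, where up to two directions are measured in $L^2$ and the
third in $L^\infty$. For the polynomial map $K\mapsto Kf_K\in L^2$ this
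is the Cauchy--Schwarz inequality. For $(K/\lambda)^{m-1}$ the spectral
gap bounds all derivatives in operator norm, uniformly in $m$. Since
$T_m=t(H,1+X)$ when $g=0$, we get
\begin{equation}\label{Tm}
T_m(K)=t(H,1+X)+O_N(\|g\|_2).
\end{equation}

Second, for large $m$, $T_m$ is bounded below by a positive constant on
graphons with $e\ge1-3q$. Indeed
$T_m\to\langle f_K,v\rangle\langle v,1\rangle$ uniformly. The set
$\{v<\frac12\}$ has measure $O(q)$, so cliques of order $\chi(H_0)$
avoiding it have density at least $\frac12$. As $H$ is contained in a
blow-up of such a clique, H\"older's inequality bounds
$\langle f_K,v\rangle$ below.

Put $\zeta=m(e\lambda/\bar e-1)$. Then \eqref{F} becomes
\begin{equation}\label{exact}
F(W)-\tau m=S(W)+\tau\Bigl[\zeta-m(\lambda-1)\frac e{\bar e}
-\Bigl(1+\frac\zeta m\Bigr)^m\Bigl(\frac e{\bar e}\Bigr)^{|H|}T_m(K)\Bigr].
\end{equation}
Let $W$ be an equilibrium state. The constant graphon $\bar e$ has
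$F\ge\tau m-\tau$, while $F(W)\le\beta_1e+1$. So $e\ge\bar e-O_N(1/m)$,
and \eqref{exact} applies. The lower bound on $T_m$ now shows that
$\zeta$ and $m(\lambda-1)$ are $O_N(1)$. Hence $e=\bar e+O_N(1/m)$ and
$\|g\|_2=O_N(m^{-1/2})$, and as $m\to\infty$,
\[
F(W)-\tau m=S(W)+\tau\bigl[\zeta-\exp(\zeta+N\Phi(X))-m(\lambda-1)\bigr]+o(1).
\]
The bracket is at most $-1-N\Phi(X)$. Conversely, let $W'$ be a regular
graphon of density $\bar e$, bounded away from $1$. Then
$(1-N\Phi/m)W'$ achieves $S(W')-\theta\Phi-\tau$ in the limit, and such
$W'$ approximate uniformly every regular graphon of density $\bar e$. We
conclude that, as $m\to\infty$, equilibrium states accumulate only at
maximizers of $S-\theta\Phi$ among regular graphons of density $\bar e$,
and that
\begin{equation}\label{small1}
\zeta+N\Phi(X)\to0,\qquad m\|g\|_2^2\to0 .
\end{equation}
Here and below $a$ may vary along a convergent sequence, so the
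conclusions are uniform on $Q$.

\emph{Step 2: the effect of the penalty.} Consider maximizers of
$S-\theta\Phi$ among regular graphons of density $\bar e$, as
$N\to\infty$. Compare them with the graphons $\bar e(1-\rho B)\in\cZ$,
$B\in\cN$, using Proposition \ref{graph} and (A). This shows that they
lie in $\cR_0$ and, dropping the additive constant of Lemma \ref{potts},
satisfy
\[
S-\theta\Psi-\theta N(P-P_*)\ge\max F_0(\cdot,a)-O(1/N).
\]
So every limit point lies in $\cZ$. There $S-\theta\Psi\le F_0(Y\Pi,a)$
by Jensen's inequality, with equality only if $Y=Y\Pi$. By upper
semicontinuity and (A), the limit point is equivalent to
$\bar e(1-\rho B)$ with $B$ in the interior of $\cN$, and
\begin{equation}\label{small2}
N\bigl(P(X)-P_*\bigr)\to0 .
\end{equation}
Let $m$ grow fast enough with $N$. By Step 1, any sequence of equilibrium
states then satisfies \eqref{small1} and \eqref{small2}, and has a
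subsequence converging in cut norm, after relabeling, to such a limit.

\emph{Step 3: equilibrium states are $k$-podal.} Take such a subsequence.
Let a bar denote averaging over the partition of Lemma \ref{avg}, let
$\bar\lambda,\bar v$ be the top eigenvalue and eigenfunction of $\bar K$,
and put $\Delta=K-\bar K$. The segment from $\bar X$ to $X$ lies in
$\cU$. By Lemma \ref{avg}, and \eqref{taylor} applied to the error in
Proposition \ref{graph}(a),
\[
N\Phi(X)-N\Phi(\bar X)\ge-C_0\|\Delta\|_2^2,
\]
with $C_0$ independent of $N$.

Write $\Xi(X,g)=\log T_m(K)$, so that $\Xi(X,0)=N\Phi(X)$. By \eqref{Tm},
$\Xi$ obeys the same derivative bounds as $T_m$ on the segments used
below. Its first derivatives at $(\bar X,\bar g)$ and at $(\bar X,0)$
vanish in the directions $X-\bar X$ and $g-\bar g$, by the argument
preceding \eqref{taylor}. Taylor's formula gives
\begin{align*}
\Xi(X,g)-\Xi(X,\bar g)&=O_N\bigl(\|g-\bar g\|_2\|\Delta\|_2\bigr),\\
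\Xi(X,\bar g)-\Xi(\bar X,\bar g)&=N\Phi(X)-N\Phi(\bar X)
+O_N\bigl(\|\bar g\|_\infty\|\Delta\|_2^2\bigr).
\end{align*}
Here $\|\bar g\|_\infty$ and $\|\bar v-1\|_2$ are $O_N(m^{-1/2})$, so
\[
\|g-\bar g\|_2=\|\Delta1\|_2\le\|\Delta\bar v\|_2+O_N(m^{-1/2})\|\Delta\|_2 .
\]
The function $\Delta\bar v$ is orthogonal to all step functions, so
$\lambda^2\ge\|K\bar v\|_2^2=\bar\lambda^2+\|\Delta\bar v\|_2^2$.
Altogether, for an absolute constant $c>0$ and large $m$,
\begin{align*}
\log\frac{t(H_2,W)}{t(H_2,\bar W)}
&\ge cm\|\Delta\bar v\|_2^2-O_N\bigl(\|\Delta\bar v\|_2\|\Delta\|_2\bigr)
-\bigl(C_0+O_N(m^{-1/2})\bigr)\|\Delta\|_2^2\\
&\ge-(C_0+1)\|\Delta\|_2^2 .
\end{align*}
By \eqref{small1}, $|\beta_2|t(H_2,W)=\tau(1+o(1))=O(1/N)$. So replacing
$W$ by $\bar W$ lowers the $H_2$ term of $F$ by at most
$O(1/N)\|\Delta\|_2^2$. It leaves $e$ unchanged, and since $s''\le-2$ it
raises $S$ by at least $\|W-\bar W\|_2^2\ge\frac14\|\Delta\|_2^2$. Hence
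$\Delta=0$ for large $N$.

\emph{Step 4: reduction to the order parameter.} We use the following
consequence of the implicit function theorem. Suppose a function on a
compact domain has negative definite Hessian in a group of variables,
ranging over a convex set, and its maximum in those variables is
interior. Then every $C^r$-close function has a unique maximizer in those
variables, and the partial maxima are $C^r$-close. If the nearby function
is analytic and invariant, its maximizer is analytic and equivariant. We
call this \emph{eliminating} the variables.

Describe a $k$-podal graphon by its vector of sizes $c$, a matrix
$B\in\cV$, a vector $\hat g\in\R^k$ of sum zero, and $\zeta$. Here $X$
and $\sqrt m\,g$ are obtained by centering $-\rho B$ and $\hat g$ with
respect to $c$, and $e$ is determined by $\zeta$. These coordinates are
analytic and $S_k$-equivariant. We keep $c$ near the uniform vector and
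$B$ near $\cN$. Let $\hat g_c$ be the centered $\hat g$. Since
$\lambda=1+\langle g,(\Id-X)^{-1}g\rangle+O(|g|^3)$, the function
\eqref{exact} converges smoothly on compact sets, as $m\to\infty$, to
\[
S\bigl(\bar e(1+X)\bigr)+\tau\bigl[\zeta-\exp(\zeta+N\Phi(X))
-\langle\hat g_c,(\Id-X)^{-1}\hat g_c\rangle\bigr].
\]
Eliminate $\hat g$ and $\zeta+N\Phi(X)$ over unit balls. For large $m$
the result is as close as we like to
$S(\bar e(1+X))-\theta\Phi(X)-\tau$.

Next write $B=B_0+N^{-1/2}B_1$ with $B_0\in\cN$ and $B_1\perp\cV_0$, and
$c=1/k+N^{-1/2}c_1$. By \eqref{sos}, $N(P-P_*)$ converges smoothly to a
quadratic form $\Theta_{B_0}(B_1,c_1)$, the weighted sum of the squared
norms of the linearized $Z_j$. This form is positive definite. Indeed $R$
equals $c_i^{-1}(k-c_i^{-1})$ on the $i$th diagonal block, so its
linearization vanishes only if the sizes do not vary. The linearization
of $Z_2$ is then $2\phi\dot\phi$, where $\dot\phi$ is the variation of
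the top eigenfunction of $B$, and this vanishes only if $B_1\in\cV_0$. By
Proposition \ref{graph}(a), our function converges as $N\to\infty$, up to
terms affine in $a$, to $F_0(B_0,a)-\theta\Theta_{B_0}(B_1,c_1)$.
Eliminate $(B_1,c_1)$ over the unit ball. The result converges to $F_0$.

Finally, by (B), we can eliminate $(u,w)$. By \eqref{leg} and
\eqref{landau} what remains has the form $h(a)+\nu b_0\tilde L(y,a)$,
where $h$ is a polynomial, $\tilde L$ is analytic and invariant, and
$\|\tilde L-L\|_{C^r}<\varepsilon$ if $\nu$ was small enough and $N$ is
large. Let $W(y,a)$ be the graphon at which all the eliminated variables
take their optimal values.

By Steps 2 and 3, for large $N$ every equilibrium state is $k$-podal and,
with its podes suitably ordered, has $B_0$ in the interior of $\cN$. By
\eqref{small1}, \eqref{small2} and the positivity of $\Theta$, its other
coordinates lie in the unit balls used above. This proves (i) and (ii).

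The matrix of values of $W(y,a)$ is near $p-qA$, which is invertible, so
its rows are distinct. A permutation carrying $W(y,a)$ to $W(y',a)$ must
lie in $\Gamma$, by the choice of $\cN'$. By equivariance,
$\gamma\in\Gamma$ does so exactly when $y'=\gamma y$. This proves (iii).
Lastly, $(1-W)/(1-e)$ can be made as close as we like in $L^2$ to
$1+A^0$, and $\|1+A^0-U\oplus U\|_2<\varepsilon/2+\eta/2<\varepsilon$.
This proves Theorem \ref{Two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corr}]
Apply Theorem \ref{One} with $H_0$ the complete graph on $\chi$ vertices,
$r=6$ and $\varepsilon$ small.

For (a), let $\Gamma=\prod\Gamma_i$ act on $\R^\Gamma$ by translation.
The points $y_i=i\one_{\Gamma_i}$ lie in distinct orbits and have
stabilizers $\Gamma_i$. Take $-1<s_1<\dots<s_n<1$. Choose $L$ equal to
$-|y-y'|^2-(a_1-s_i)^2$ near each $y'\in\Gamma y_i$, and less than
$-\min_i(a_1-s_i)^2$ elsewhere. Then $\tilde L$ has a unique,
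nondegenerate, local maximizer near $y_i$, with stabilizer $\Gamma_i$.
Only the orbits of these maximizers compete for the global maximum. Their
values are analytic in $a$ and $C^1$-close to $-(a_1-s_i)^2$, so
consecutive values cross transversally along a curve.

For (b), take $\Gamma=\{\pm1\}$, $D=[-2,2]$ and $L=a_1y^2-y^4$. Then
$\tilde L=f(y^2,a)$, with $f(z,a)$ analytic and $C^2$-close to
$a_1z-z^2$. Put $\mu(a)=\partial_zf(0,a)$, whose zero set is a curve.
Where $\mu\le0$ the maximizer is $y=0$. Where $\mu>0$ there is one orbit
of maximizers, with $y^2$ of order $\mu$, and the maximum exceeds
$f(0,a)$ by $\mu^2$ times a positive analytic function. So across the
curve the first derivatives of $\psi_\infty$ are continuous and a second
derivative jumps.

For (c), take $\Gamma$ trivial, $D=[-2,2]$ and $L=a_1y^2+a_2y-y^4$. The
map $(y,a)\mapsto(L_y,L_{yy},L_{yyy})$ has a nondegenerate zero at the
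origin, so the corresponding map for $\tilde L$ has one nearby. This zero
is the unique global maximizer in $y$, since $\tilde L_{yyyy}<0$. Near it
$\tilde L$ is a versal unfolding of $-y^4$, so analytic changes of
variables bring it to the form of $L$ plus a function of $a$ \cite{AGV}.
For $L$ the first order curve is $\{a_2=0,\ a_1>0\}$, and it ends at
$a=0$, where its two maximizers merge.
\end{proof}

\section{Summary}
The two halves of the parameter plane are as different as they could be.
Under attraction, the phase diagram depends on $H_2$ only through its
number of edges \cite{RY}. Under repulsion, the chromatic number governs
the limit $\beta_2\to-\infty$ at fixed $\beta_1$ \cite{CD}, but we have
shown that it places no restriction on the symmetry of the solids or on
the stable ways in which they meet. Neither do the girth or the presence
of any given subgraph. Since an equilibrium state maximizes entropy among
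graphons with its own two densities, the same solids occur under hard
constraints on edges and $H_2$, the setting of \cite{KRRS,RS}.

The closest earlier universality results concern forcing. Finitely many
densities determine any step graphon \cite{LS}, and any graphon appears
inside one determined by finitely many densities \cite{CKM}. Those
results use many graphs with coefficients of both signs, and entropy
plays no role in them. Here there is one graph, one sign, and a positive
temperature. Replacing edges by bundles of paths is the classical device
of stretching and thickening \cite{JVW}. We combine it with approximation
by polynomials with nonnegative coefficients \cite{NW} and with
simulation of spin systems \cite{DC}. Corollary \ref{Corr}(a) may be read
as a thermodynamic version of Frucht's theorem \cite{Fr} that every
finite group is the automorphism group of a graph.

Our construction works at high edge density and with very large graphs.
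It leaves open the complete repulsive phase diagram for small graphs such
as the triangle. It would also be interesting to know whether
universality persists at bounded $\beta_1$, and which natural conditions
on $H_2$ force the solids to be multipartite.

\end{document}
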